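\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assum}{Assumption}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\bd}{\mathbf}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\te}{\theta}
\newcommand{\bte}{\boldsymbol{\theta}}
\newcommand{\p}{\bd{p}}
\newcommand{\x}{\bd{x}}
\newcommand{\y}{\bd{y}}
\newcommand{\z}{\bd{z}}
\newcommand{\w}{\bd{w}}
\newcommand{\PP}{\bd{P}}
\newcommand{\done}{\hfill$\blacksquare$}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{\Large\bf Geometry of Power Flows and Optimization in Networks with Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the injection region of a lossy AC network with fixed voltage magnitudes, angle limits on the lines, and upper and lower bounds on the bus active powers. Lavaei, Tse and Zhang proved that, for a tree with moderate angle limits, this region and its convex hull have the same Pareto front. We determine the networks to which their theorem extends. If every bus may have a lower bound, these are exactly the networks with at most one cycle, which include ring feeders with laterals. If lower bounds are allowed only at prescribed buses, the theorem holds for all admittances and bounds if and only if every connected group of these buses is left by at most two lines that lie on cycles. It also holds for an arbitrary topology when the lines on cycles cannot become congested. Lines on cycles must satisfy a second angle condition, and neither angle threshold can be increased. We derive an exact convex formulation of the optimal power flow problem, and a topological test that certifies a local optimum of any meshed network as global.
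\end{abstract}

\section{Introduction}

The optimal power flow (OPF) problem asks for the cheapest operating point of an electrical network. It is nonconvex, and even its feasibility version is NP-hard \cite{BV,LGV}. A basic question is therefore which networks allow it to be replaced by a convex problem. Zhang and Tse \cite{ZT} expressed this question in terms of the \emph{injection region}, the set of feasible vectors of bus active powers. A strictly increasing cost is minimized on the Pareto front of this region, so one asks whether taking the convex hull changes the front. Lavaei, Tse and Zhang \cite{LTZ} showed that it does not, for arbitrary bus power bounds, if the network is a tree, the voltage magnitudes are fixed, and the angle across each line of admittance $g-jb$ is limited to less than $\tan^{-1}(b/g)$.

Most later exactness results retain the tree; see \cite{ZLDT,Gan,Dai} and the survey \cite{Low}. The results for general graphs in \cite{FL,SFL} apply to AC networks once phase shifters remove the constraint that angle differences sum to zero around each cycle. Without phase shifters, Madani, Sojoudi and Lavaei \cite{MSL} analyze the semidefinite relaxation for weakly cyclic networks whose cycles are triangles. For small angles the line flows are convex functions of the angles \cite[Ch.~15]{Baldick}, which settles the matter on any graph if there are no lower bounds on the injections. In the same spirit, nonnegative prices certify global optimality in DC models with losses \cite{PPJC}. However, every fixed load is a lower bound, and a congested loop can produce negative prices. Zhang and Tse \cite{ZT} asked for an analogue of the tree theory for a ring feeder with trees attached, and obtained partial results for lossless rings. To our knowledge, the lossy ring with bus and line constraints has remained open.

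The present work goes beyond these results in three ways.
\begin{enumerate}
\item Theorem~\ref{thm:main} extends the main theorem of \cite{LTZ} to a class of meshed networks. The class contains all rings with attached trees, with arbitrary bus bounds and congestion. This answers the question of \cite{ZT} in the setting of \cite{LTZ}. The class also contains all networks in which only bridges can be congested.
\item Theorem~\ref{thm:converse} is a converse. When every line may be congested, as in \cite{LTZ}, our topological condition is necessary, however small the angle limits are. Both angle thresholds are sharp as well.
\item Theorems~\ref{thm:convex} and~\ref{thm:local} give an exact convex formulation and a test for global optimality. Neither assumes anything about the signs of the prices.
\end{enumerate}

The idea of the proof is as follows. In suitable coordinates, the average of two operating points injects no more than the average of their injections. It may inject too little, however, and violate a lower bound. We repair this by advancing the angles of the deficient buses, as in the classical method of sub- and supersolutions for monotone network equations \cite{Rheinboldt}. The difficulty is that a congested line can block the repair. We show that, under our topological condition, a blocked bus is never deficient.

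Section~\ref{sec:model} describes the model. Section~\ref{sec:fixed} contains the positive results, Section~\ref{sec:nec} shows that their assumptions are needed, and Section~\ref{sec:con} concludes. The main lemma is proved in the appendix.

We use the following notation:
\begin{itemize}
\item {\bf vectors:} Inequalities are componentwise, and $\z$ \emph{lies above} $\p$ if $\z\geq\p$. For a vector $\x$ indexed by buses, $x_{ik}=x_i-x_k$.
\item {\bf sets:} The Pareto front $\mc O(\mc A)$ consists of the points of $\mc A$ that lie above no other point of $\mc A$. For compact $\mc A$, the equality $\mc O(\mc A)=\mc O(\conv(\mc A))$ holds if and only if every point of $\conv(\mc A)$ lies above a point of $\mc A$. This follows because every point of a compact set lies above a Pareto point of that set.
\item {\bf graphs:} A line is a \emph{loop line} if it lies on a cycle, and a \emph{bridge} otherwise. A \emph{block} is either a bridge or a maximal $2$-connected subgraph containing a cycle; the latter is a \emph{loop block}. The blocks partition the lines and are joined at cut vertices in a tree pattern.
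\end{itemize}

\section{Model}\label{sec:model}

The network is a connected simple graph with buses $\mc V=\{1,\dots,n\}$, $n\ge2$, and lines $\mc E$. We write $i\sim k$ for adjacent buses. Line $(i,k)$ has admittance $g_{ik}-jb_{ik}$ with $g_{ik}\geq0$ and $b_{ik}>0$, and we put $\alpha_{ik}=\tan^{-1}(b_{ik}/g_{ik})\in(0,\pi/2]$. Bus $i$ has a fixed voltage magnitude $|V_i|>0$ and an angle $\te_i\in\R$, with $\te_1=0$. The active power leaving $i$ towards $k$ is
\begin{equation}\label{eq:flow}
\begin{aligned}
P_{ik}&=|V_i|^2g_{ik}+|V_i||V_k|\,(b_{ik}\sin\te_{ik}-g_{ik}\cos\te_{ik})\\
&=|V_i|^2g_{ik}-M_{ik}\cos(\te_{ik}+\alpha_{ik}),
\end{aligned}
\end{equation}
where $M_{ik}=|V_i||V_k|(g_{ik}^2+b_{ik}^2)^{1/2}$. The injection at bus $i$ is $P_i=\sum_{k\sim i}P_{ik}$; a shunt would only add a constant. An operating point is \emph{feasible} if
\begin{equation}\label{eq:cons}
\ul\te_{ik}\leq\te_{ik}\leq\ov\te_{ik}\quad(i\sim k),\qquad \ul P_i\leq P_i\leq\ov P_i\quad(i\in\mc V),
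\end{equation}
where $\ul\te_{ik}=-\ov\te_{ki}$. The injection region $\mc P$ is the set of injection vectors of feasible points. Thermal and line flow limits are covered, since they amount to angle limits \cite{LTZ}. We allow $\ul P_i=-\infty$, and represent a missing upper bound by a large finite number. Angles are real numbers, as in the polar formulation of OPF. Reading them modulo $2\pi$ gives the same region whenever the largest permitted values of $|\te_{ik}|$ sum to less than $2\pi$ around each cycle.

\begin{assum}\label{as:angle}
Every line satisfies $|\ul\te_{ik}|,|\ov\te_{ik}|<\alpha_{ik}$. Every loop line also satisfies $|\ul\te_{ik}|,|\ov\te_{ik}|\leq\pi/2-\alpha_{ik}$.
\end{assum}

The first condition is that of \cite{LTZ}, so nothing is added for a tree. The second is that of \cite[Ch.~15]{Baldick}. For the range $0.2\leq b/g\leq5$ reported in \cite{LTZ} for distribution lines, both hold for limits up to $11^\circ$. The thermal limits reported there are usually below $10^\circ$.

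\section{Fixed Voltage Pareto Optimal Points in Networks with Loops}\label{sec:fixed}

\subsection{A Single Line}\label{sec:line}

We first choose coordinates in which all flows are convex and increasing. To an angle vector within the limits, associate the vector $\x$ with $x_1=0$ and
\[
x_{ik}=\te_{ik}\ \text{ on loop lines},\qquad x_{ik}=\sin\te_{ik}\ \text{ on bridges}.
\]
Since no cycle contains a bridge, this is a well-defined change of coordinates. It turns the angle limits into limits $x_{ik}\leq u_{ik}$, one for each direction of each line.

Write $P_{ik}=f_{ik}(x_{ik})$. On a loop line, Assumption~\ref{as:angle} gives $0<\te_{ik}+\alpha_{ik}\leq\pi/2$, so $f_{ik}'>0$ and $f_{ik}''\geq0$. On a bridge,
\begin{equation}\label{eq:bridge}
f_{ik}(t)=|V_i|^2g_{ik}+|V_i||V_k|\big(b_{ik}t-g_{ik}\sqrt{1-t^2}\big)
\end{equation}
is convex, with derivative $M_{ik}\sin(\te_{ik}+\alpha_{ik})/\cos\te_{ik}>0$.

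Extend $f_{ik}$ to the left of $[-u_{ki},u_{ik}]$ by its tangent, and to the right by its tangent plus $(t-u_{ik})^2$. Then $f_{ik}$ is a convex, strictly increasing bijection of $\R$, and
\begin{equation}\label{eq:coercive}
f_{ik}(t)+f_{ki}(-t)\to\infty\quad\text{as }|t|\to\infty.
\end{equation}
We call any $\x\in\R^n$ with $x_1=0$ a \emph{state}. Its injection vector $\PP(\x)$ has entries $P_i(\x)=\sum_{k\sim i}f_{ik}(x_{ik})$. If $\mc X$ denotes the set of feasible states, then $\mc P=\PP(\mc X)$.

\subsection{General Networks}

The topological condition involves a set $\mc L$ of buses whose lower bounds may bind and a set $\mc C$ of lines that may be congested. By a \emph{component of $\mc L$} we mean a connected component of the subgraph induced by $\mc L$.

\begin{defn}\label{def:serial}
A loop block is \emph{critical} for a component $\mc K$ of $\mc L$ if it contains a line of $\mc C$ with an end in $\mc K$. The pair $(\mc L,\mc C)$ is \emph{serial} if each component $\mc K$ has at most one critical block, and every bus of $\mc K$ in that block has exactly two lines in the block.
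\end{defn}

We say that $(\mc L,\mc C)$ \emph{covers the binding constraints} if, at every feasible point, each bus outside $\mc L$ is strictly above its lower bound and each line outside $\mc C$ is strictly inside its limits. This is always true if $\mc L=\{i:\ul P_i>-\infty\}$ and $\mc C=\mc E$. Shrinking $\mc L$ keeps a pair serial, so we assume throughout that the lower bounds on $\mc L$ are finite.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{as:angle} holds and that some serial pair $(\mc L,\mc C)$ covers the binding constraints. Then:
\begin{enumerate}
\item Each $\p\in\mc P$ is achieved by exactly one feasible operating point.
\item $\mc P=\mc O(\mc P)$.
\item $\mc O(\mc P)=\mc O(\conv(\mc P))$.
\end{enumerate}
\end{thm}

Two special cases follow directly from Definition~\ref{def:serial}.

\begin{cor}\label{cor:ring}
Under Assumption~\ref{as:angle}, the three conclusions hold for arbitrary bus bounds if the network has at most one cycle. They also hold for any network in which no loop line reaches a limit at a feasible point.
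\end{cor}

The content of the theorem is Part 3. Parts 1 and 2 follow from a standard maximum principle, and uniqueness in meshed networks is studied in detail in \cite{PZLB}. For Part 3 we need a lemma, which is proved in the appendix. Call a line \emph{critical} if it has an end in some component $\mc K$ and lies in the critical block of $\mc K$. Call limits $\tilde u_{ik}\leq u_{ik}$ \emph{consistent} if
\begin{equation}\label{eq:consistent}
f_{ik}(-\tilde u_{ki})+\sum_{l\sim i,\ l\neq k}f_{il}(\tilde u_{il})\geq\ul P_i\qquad\text{for all }i\in\mc L,\ k\sim i.
\end{equation}

\begin{lem}\label{lem:repair}
Let $(\mc L,\mc C)$ be serial. Let $\mc Y$ be a nonempty compact set of states that satisfy the lower bounds on $\mc L$ and the limits on $\mc C$. Let $\x$ be a state for which one of the following holds:
\begin{enumerate}
\item[(i)] $\x$ satisfies the limits on $\mc C$, and $x_{ik}\leq\max_{\y\in\mc Y}y_{ik}$ for both directions of every critical line;
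\item[(ii)] $\mc C=\mc E$, and there are consistent limits satisfied by $\x$ and by all states in $\mc Y$.
\end{enumerate}
Suppose that $\p\geq\PP(\x)$ and $p_i\geq\ul P_i$ for $i\in\mc L$. Then some state $\w$ satisfies the lower bounds on $\mc L$, the limits on $\mc C$, and $\PP(\w)\leq\p$. This holds for arbitrary continuous nondecreasing functions $f_{ik}:\R\to\R$.
\end{lem}

\emph{Proof of Parts 1 and 2:} Both follow from the implication
\begin{equation}\label{eq:max}
\PP(\x')\leq\PP(\x)\ \Longrightarrow\ \x'=\x,
\end{equation}
which holds for all states. Indeed, let $i$ maximize $x_i'-x_i$. Then $x'_{ik}\geq x_{ik}$ for all $k\sim i$. Since $P_i(\x')\leq P_i(\x)$ and the $f_{ik}$ are strictly increasing, these inequalities are equalities. Thus all neighbors of $i$ are maximizers too. By connectedness $\x'-\x$ is constant, and its first entry is zero.

\emph{Proof of Part 3:} We may assume $\mc X\neq\emptyset$. Let $\mc X_{\mc L,\mc C}\supseteq\mc X$ be the set of states that satisfy all upper bounds, the lower bounds on $\mc L$ and the limits on $\mc C$. On this set $\sum_iP_i$ is bounded above, so the set is compact by \eqref{eq:coercive}. We claim that
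\begin{equation}\label{eq:above}
\text{every }\z\in\conv(\PP(\mc X_{\mc L,\mc C}))\text{ lies above a point of }\PP(\mc X_{\mc L,\mc C}).
\end{equation}
Write $\z$ as a convex combination of injection vectors, and let $\x$ be the same combination of the corresponding states. Convexity gives $\PP(\x)\leq\z$. Case (i) of Lemma~\ref{lem:repair} applies with $\mc Y=\mc X_{\mc L,\mc C}$ and $\p=\z$. The resulting state meets the upper bounds because $\z$ does. This proves \eqref{eq:above}, using only that the pair is serial.

It remains to show that $\mc X'=\mc X_{\mc L,\mc C}\setminus\mc X$ is empty. The omitted constraints are strict on $\mc X$, so $\mc X$ is open in $\mc X_{\mc L,\mc C}$. Hence $\mc X$ and $\mc X'$ are both compact. If $\mc X'\neq\emptyset$, choose $\p\in\PP(\mc X)$ and $\p'\in\PP(\mc X')$ minimizing $\sum_i\max(p_i,p_i')$.

Consider the points of the segment $[\p,\p']$ that lie above a point of $\PP(\mc X)$, and those that lie above a point of $\PP(\mc X')$. These two sets are closed and nonempty, and by \eqref{eq:above} they cover the segment. So some $\z$ on the segment lies above both a point $\bd q\in\PP(\mc X)$ and a point $\bd q'\in\PP(\mc X')$. Taking componentwise maxima,
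\[
\max(\bd q,\bd q')\leq\z\leq\max(\p,\p').
\]
Minimality forces $\z=\max(\p,\p')$. Since $\z$ is on the segment, one of $\p,\p'$ lies above the other. By \eqref{eq:max} they come from the same state, which contradicts $\mc X\cap\mc X'=\emptyset$. Therefore $\mc X_{\mc L,\mc C}=\mc X$, and \eqref{eq:above} gives the result.\done

\subsection{Numerical Convexification}

Consider the OPF problem of minimizing a convex, strictly increasing function $F:\R^n\to\R$ over $\mc P$. Call limits $\tilde u_{ik}\leq u_{ik}$ \emph{valid} if every feasible state satisfies them. For valid limits, the following convex program is a relaxation of OPF:
\begin{equation}\label{eq:program}
\begin{aligned}
\min_{\x,\p}\quad&F(\p)\\
\text{subject to}\quad&P_i(\x)\leq p_i,\quad \ul P_i\leq p_i\leq\ov P_i,&&i\in\mc V,\\
&x_{ik}\leq\tilde u_{ik},&&i\sim k.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:convex}
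Under the hypotheses of Theorem~\ref{thm:main}, suppose that $\mc P\neq\emptyset$ and that one of the following holds:
\begin{enumerate}
\item no loop line of $\mc C$ has an end in $\mc L$, and $\tilde u=u$;
\item $\mc C=\mc E$, and the limits $\tilde u$ are valid and consistent;
\item $\tilde u_{ik}=\max_{\x\in\mc X}x_{ik}$ for all $i\sim k$.
\end{enumerate}
Then every solution of \eqref{eq:program} satisfies $\p=\PP(\x)$ and is a global solution of OPF.
\end{thm}

\emph{Proof:} Let $(\x,\p)$ solve \eqref{eq:program}. Apply Lemma~\ref{lem:repair} with $\mc Y=\mc X$, using case (ii) under condition 2 and case (i) otherwise. We obtain $\w\in\mc X_{\mc L,\mc C}=\mc X$ with $\PP(\w)\leq\p$. The pair $(\w,\PP(\w))$ is feasible for \eqref{eq:program}, so optimality gives $\PP(\w)=\p\geq\PP(\x)$. By \eqref{eq:max}, $\x=\w$.\done

The two cases of Corollary~\ref{cor:ring} correspond to conditions 2 and 1, respectively. The limits needed in condition 2 are easy to compute. Start from $\tilde u=u$ and use the updates
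\begin{equation}\label{eq:update}
\tilde u_{ki}\leftarrow\min\Big\{u_{ki},\ -f_{ik}^{-1}\Big(\ul P_i-\sum_{l\sim i,\ l\neq k}f_{il}(\tilde u_{il})\Big)\Big\},\qquad i\in\mc L,\ k\sim i.
\end{equation}
Each update preserves validity and enforces one inequality of \eqref{eq:consistent}. The limit $\tilde u_{ki}$ depends only on the limits $\tilde u_{il}$ with $l\neq k$. When $(\mc L,\mc E)$ is serial, a component of $\mc L$ contains at most one cycle, and the two orientations of such cycles are the only circular dependencies. We process the limits in order of dependence, so each limit outside these cycles needs at most one update.

Around an oriented cycle, the updates compose to a map $s\mapsto\min\{s_0,\Phi(s)\}$ of a single limit $s$, where $\Phi$ is convex and increasing. Take the largest $s\leq s_0$ with $s\leq\Phi(s)$ and propagate it once around the cycle. The smallest valid value of this limit satisfies both inequalities, so the chosen $s$ is valid. The same inequalities make the result consistent. Since $\{s:\Phi(s)<s\}$ is an interval, $s$ can be found by bisection.

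\subsection{Local Optima}

The next result places no condition on the network as a whole. It examines only the constraints that are active at one point.

\begin{thm}\label{thm:local}
Suppose that Assumption~\ref{as:angle} holds, and let $F$ be convex and nondecreasing. Let $\x$ be a local minimizer of $F(\PP(\cdot))$ on $\mc X$. Let $\mc L$ be the set of buses at their lower bounds at $\x$, and let $\mc C$ be the set of lines at a limit at $\x$. If $(\mc L,\mc C)$ is serial, then $\x$ is a global minimizer.
\end{thm}

\emph{Proof:} Suppose that $\y\in\mc X$ has a smaller cost. For $0<\epsilon<1$, statement \eqref{eq:above} gives $\w^\epsilon\in\mc X_{\mc L,\mc C}$ with
\[
\PP(\w^\epsilon)\leq(1-\epsilon)\PP(\x)+\epsilon\PP(\y).
\]
Thus $\w^\epsilon$ costs less than $\x$. By compactness and \eqref{eq:max}, $\w^\epsilon\to\x$ as $\epsilon\to0$. The omitted constraints are strict at $\x$, so $\w^\epsilon\in\mc X$ for small $\epsilon$. This contradicts local optimality.\done

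\subsection{Trees with Large Angle Limits}

Lemma~\ref{lem:repair} also improves the result for trees. The angle condition is needed at only one feasible point.

\begin{prop}\label{prop:tree}
Consider a tree with arbitrary limits $-\pi\leq\ul\te_{ik}\leq0\leq\ov\te_{ik}\leq\pi$. If some feasible point satisfies $|\te_{ik}|\leq\alpha_{ik}$ on every line, then $\mc O(\mc P)=\mc O(\conv(\mc P))$.
\end{prop}

\emph{Proof:} Orient a line so that its angle $\te$ is nonnegative. If $\te>\pi/2$, replace it by $\pi-\te$. If the result exceeds $\alpha_{ik}$, replace it by $\alpha_{ik}$. By \eqref{eq:flow}, neither step increases either flow on the line, and both steps respect its limits.

Now intersect all limits with $[-\alpha_{ik},\alpha_{ik}]$. On the truncated range the functions \eqref{eq:bridge} are convex and nondecreasing. Hence every $\z\in\conv(\mc P)$ lies above $\PP(\x)$ for some $\x$ within the truncated limits. Extend the functions by constants, and apply case (i) of Lemma~\ref{lem:repair} with the truncated limits, $\p=\z$, and $\mc Y$ consisting of the given point. A tree has no critical lines, so we obtain a feasible $\w$ with $\PP(\w)\leq\z$.\done

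\section{Necessity of the Assumptions}\label{sec:nec}

\subsection{Topology}

\begin{thm}\label{thm:converse}
Consider any connected graph and any $\mc L\subseteq\mc V$ such that $(\mc L,\mc E)$ is not serial, and let $\delta>0$. With unit voltage magnitudes, one can choose admittances with $g_{ik},b_{ik}>0$, lower bounds on $\mc L$ only, and symmetric angle limits with $0<\ov\te_{ik}\leq\delta$, so that Assumption~\ref{as:angle} holds and $\mc O(\mc P)\neq\mc O(\conv(\mc P))$.
\end{thm}

\emph{Proof:} We construct prices that are negative along a path in $\mc L$, and then two operating points whose average no feasible point can match at these prices.

\emph{Step 1: the path.} We find a path of bridges $\mc N=\{r_0,\dots,r_m\}\subseteq\mc L$, with $m\geq0$, and distinct buses $k\sim r_0$ and $l\sim r_m$ outside $\mc N$, with the following property. If $\mc S$ is the set of neighbors of $\mc N$ other than $k$ and $l$, then every component of $\mc V\setminus\mc N$ meets $\mc S$.

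If a bus of $\mc L$ has at least three lines in one block, let it be $r_0$, take $m=0$, and let $k,l$ be two of its neighbors in the block. The block stays connected when $r_0$ is removed, so a third neighbor lies in the component of $k$ and $l$.

Otherwise, some component of $\mc L$ meets two loop blocks. Take a shortest path in $\mc L$ joining two distinct loop blocks $B_0\ni r_0$ and $B_1\ni r_m$. By minimality its lines are bridges. Choose $k\in B_0$ and $l\in B_1$. A second neighbor of $r_0$ in $B_0$ belongs to $\mc S$ and lies in the component of $k$, and likewise for $l$.

In both cases, a component containing neither $k$ nor $l$ meets $\mc S$ because the graph is connected. Since the path consists of bridges, each component is adjacent to exactly one $r_q$. Let $\mc V_q$ consist of $r_q$ and the components adjacent to it. Call the lines between $\mc N$ and $\mc S$ \emph{pinned}.

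\emph{Step 2: the prices.} Let $\Lambda$ be the graph Laplacian. Let $\bd h$ equal $0$ on $\mc N$ and $1$ on $\mc S$, with $(\Lambda\bd h)_i=0$ at all other buses. Then $0\leq h_i\leq1$. Put $\mu=\min_{i\notin\mc N}h_i$.

A zero of $\bd h$ outside $\mc N$ would spread through its component to $\mc S$, so $\mu>0$. Moreover, $\mu$ is attained at $k$ or $l$. This is clear if $\mu=1$. If $\mu<1$ and neither is a minimizer, then no minimizer is adjacent to $\mc N$, and the minimum again spreads to $\mc S$, which is impossible. By symmetry, assume $h_k=\mu$. Define $c_i=h_i/\mu-1$, so that
\[
c_i=-1\ \ (i\in\mc N),\qquad c_i\geq0\ \ (i\notin\mc N),\qquad c_k=0.
\]
The vector $\Lambda\bd c$ is supported on $\mc N\cup\mc S$. Its sum over each $\mc V_q$ is zero, because $\bd c$ is constant across the lines leaving $\mc V_q$. Consequently,
\begin{equation}\label{eq:orth}
\bd c^T\Lambda\bte=0\quad\text{whenever all pinned lines have angle zero.}
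\end{equation}

\emph{Step 3: the two points.} Put $d_i=-q$ on $\mc V_q$, except that $d_k=1$ and $d_l=-m-1$. The differences of $\bd d$ vanish on pinned lines. Each $r_q$ has exactly two other lines, and their differences are $1$ and $-1$.

Give every line $b=1$. Give $(r_0,k)$ conductance $1$, and give all other lines a positive conductance so small that
\[
Q=\sum_{(i,i')\in\mc E}(c_i+c_{i'})\,g_{ii'}\,d_{ii'}^2<0.
\]
This is possible because $(r_0,k)$ contributes $-1$. For now, give the pinned lines the limit zero. Give the others positive limits that are at most $\delta$ and satisfy Assumption~\ref{as:angle}. The injections are
\[
P_i=\sum_{i'\sim i}\big[\sin\te_{ii'}+g_{ii'}(1-\cos\te_{ii'})\big].
\]
Let $\z$ be the average of the injection vectors at $\bte=\pm\epsilon\bd d$, with angles taken up to a common shift. Then $\z=O(\epsilon^2)$ and $\bd c^T\z=Q\epsilon^2/2+O(\epsilon^4)$. At each $i\in\mc N$ the sine terms cancel, so both points inject exactly $z_i$. Set $\ul P_i=z_i$ on $\mc N$, and make all other bus bounds too loose to bind. For small $\epsilon$ both points are feasible, so $\z\in\conv(\mc P)$.

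\emph{Step 4: the contradiction.} Suppose that a feasible $\bte$ has injection vector $\p\leq\z$. Then $\p$ and $\z$ agree on $\mc N$, so
\begin{equation}\label{eq:neg}
\bd c^T\p\leq\bd c^T\z=Q\epsilon^2/2+O(\epsilon^4).
\end{equation}
The total loss $\sum_ip_i=\sum_{\mc E}2g_{ii'}(1-\cos\te_{ii'})$ is nonnegative and at most $\sum_i z_i=O(\epsilon^2)$. Hence $\bte=O(\epsilon)$ and $\p=O(\epsilon^2)$. Since $\p=\Lambda\bte+O(\|\bte\|^2)$, we get $\Lambda\bte=O(\epsilon^2)$, and so $\bte=O(\epsilon^2)$. Now \eqref{eq:orth} gives $\bd c^T\p=O(\epsilon^4)$. This contradicts \eqref{eq:neg} for small $\epsilon$.

Thus $\z$ lies above no point of $\mc P$. By compactness, this remains true when the pinned lines are given a sufficiently small positive limit.\done

Theorems~\ref{thm:main} and~\ref{thm:converse} together give the classification.

\begin{cor}\label{cor:iff}
Fix a connected graph and a set $\mc L$ of buses. The following are equivalent:
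\begin{enumerate}
\item $\mc O(\mc P)=\mc O(\conv(\mc P))$ for all data that satisfy Assumption~\ref{as:angle} and have no lower bounds outside $\mc L$.
\item $(\mc L,\mc E)$ is serial.
\item At most two loop lines leave each connected subset of $\mc L$.
\end{enumerate}
For $\mc L=\mc V$, these statements hold if and only if the graph has at most one cycle.
\end{cor}

\emph{Proof:} The two theorems give the equivalence of 1 and 2. If 2 holds, a connected subset of $\mc L$ meets at most one loop block. It does so in a connected set of buses of degree two in that block, which gives 3. If 2 fails, at least three loop lines leave the set $\mc N$ of Step 1. Finally, $(\mc V,\mc E)$ is serial exactly when there is no loop block, or there is only one and it is a cycle.\done

Outside this class the obstruction is also computational. The following reduction is modeled on that of \cite{LGV}, with a second bus playing the role that reactive power plays there.

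\begin{prop}
Deciding whether $\mc P\neq\emptyset$ is NP-hard under Assumption~\ref{as:angle}, even if only one bus has a lower bound.
\end{prop}

\emph{Proof:} Let $a_1,\dots,a_m$ be positive integers. Fix $0<\delta<\tan^{-1}(1/2)$ with rational sine and cosine, and use unit magnitudes. Join buses $1$ and $2$ by a line with angle limit zero. For each $q$, add a bus joined to bus $1$ by a line with $(g,b)=(a_q,a_q)$ and to bus $2$ by a line with $(g,b)=(2a_q,a_q)$. Both lines have limits $\pm\delta$, and they carry the same angle $t_q$.

Put $D=(1-\cos\delta)\sum_qa_q$, and require $P_1\leq D$ and $P_2\geq2D$. Since $P_2-P_1=\sum_qa_q(1-\cos t_q)$, these bounds force $t_q=\pm\delta$ for all $q$. They then reduce to $\sum_qa_q\sin t_q=0$. So feasibility is equivalent to the partition problem for $a_1,\dots,a_m$.\done

\subsection{Angle Limits}

\begin{prop}\label{prop:angles}
In each of the following cases there is a network of identical lines with $\alpha_{ik}=\alpha$, unit magnitudes and symmetric angle limits at most $\beta$, for which $\mc O(\mc P)\neq\mc O(\conv(\mc P))$:
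\begin{enumerate}
\item a six-bus ring without lower bounds, if $\pi/4<\alpha\leq\pi/2$ and $\beta>\pi/2-\alpha$;
\item a three-bus path, if $0<\alpha<\pi/2$ and $\beta>\alpha$.
\end{enumerate}
\end{prop}

Up to a scale factor and an additive constant, the flow at angle $t$ is $f(t)=-\cos(t+\alpha)$.

\emph{Proof of Part 1:} Decrease $\beta$ so that $\beta<\alpha$. Choose $\gamma\in(\pi/2-\alpha,\beta)$ and put $\eta=\beta-\gamma$. Number the buses around the ring. Give lines $(2,3)$ and $(5,6)$ the limit $\eta$, and the other lines the limit $\beta$. Impose $P_3,P_6\leq f(-\eta)+f(-\beta)$.

Since $f$ is increasing on $[-\beta,\beta]$, these bounds force $\te_{23}=\te_{56}=\eta$ and $\te_{34}=\te_{61}=-\beta$. Therefore
\[
\te_{12}+\te_{45}=2\gamma,\qquad P_1=f(\te_{12})+f(\beta),\qquad P_4=f(\te_{45})+f(\beta).
\]
Let $\z$ be the average of the injections at $\te_{12}=\gamma\pm\epsilon$, for small $\epsilon>0$. As $f$ is strictly concave near $\gamma$, we have $z_1=z_4<f(\gamma)+f(\beta)$. A feasible point below $\z$ would need both $\te_{12}<\gamma$ and $\te_{45}<\gamma$, which is impossible.

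\emph{Proof of Part 2:} Join bus $1$ to buses $2$ and $3$. Use limits $\pm(\alpha+\delta)$, where $0<\delta<\min(\alpha,\beta-\alpha,\pi-2\alpha)$. For small $\eta>0$, let $\p$ and $\p'$ be the injections at
\[
(\te_{12},\te_{13})=(\alpha-\delta,\ \alpha+\eta)\quad\text{and}\quad(\alpha+\delta,\ \alpha).
\]
Then $p_2=p_2'=-\cos\delta$, and $p_1'-p_1$ tends to a positive limit as $\eta\to0$. Both points satisfy the lower bounds $\ul P_1=p_1$ and $\ul P_2=p_2$.

A feasible point below $\z=(\p+\p')/2$ has $P_2=-\cos\delta$ and $P_3<-\cos\eta$. Hence $\te_{12}=\alpha\pm\delta$ and $|\te_{13}-\alpha|<\eta$. The minus sign gives $P_1<\ul P_1$. The plus sign gives $P_1=p_1'+O(\eta)>z_1$. So there is no such point.\done

\subsection{Variable Voltage Magnitudes}

For trees with variable magnitudes and lower bounds, \cite[Sec.~IV-B]{LTZ} assumes that the problem is feasible for every permitted vector of magnitudes. This cannot be weakened to $\mc P\neq\emptyset$.

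\begin{prop}
There is a four-bus path that satisfies Assumption~\ref{as:angle}, has two variable voltage magnitudes, and has $\mc O(\mc P)\neq\mc O(\conv(\mc P))$.
\end{prop}

\emph{Proof:} For small $\eta>0$, let $|V_1|=|V_4|=1$ and $|V_2|,|V_3|\in[1,1+\eta]$. The outer lines are lossless, with limits $\pm\delta$, where $0<\delta<\pi/2$, and with $b=\eta^2/\sin\delta$. The middle line has $g=1$, $b=4$ and limits $\pm\eta/2$.

Take $(|V_2|,|V_3|)=(1+\eta,1)$, with both outer lines carrying their maximum flow outwards. Then
\[
P_2-P_3=2\eta+\eta^2+\eta^3+8(1+\eta)\sin\te_{23}
\]
vanishes at a permitted angle $\te_{23}=-\eta/4+O(\eta^2)$. Use the common value of $P_2$ and $P_3$ as the lower bound at both buses. The middle line loses at least $\eta^2$, so $\ul P_2+\ul P_3\geq3\eta^2$.

Let $\z$ be the average of the injections at this point and at its mirror image. Then $z_1=z_4=-\eta^2(1+\eta/2)$, so a point below $\z$ has $|V_2|,|V_3|\geq1+\eta/2$. Adding the loss on the middle line and the two outward flows gives
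\[
P_2+P_3\leq\frac{\eta^2}{4}+(1+\eta)^2\frac{\eta^2}{4}+2(1+\eta)\eta^2<3\eta^2,
\]
which violates the lower bounds.\done

\section{Conclusion}\label{sec:con}

We have determined how far the tree theorem of \cite{LTZ} extends. With fixed voltage magnitudes and moderate angle limits, the Pareto front is unchanged by convexification for all data exactly when at most two loop lines leave each connected group of lower-bounded buses. In particular, OPF on a ring feeder with laterals is a convex problem after a simple tightening of the limits, whereas two cycles already admit counterexamples. When some lines are known never to be congested, Theorem~\ref{thm:main} covers many more topologies. In that generality we have proved only that the condition is sufficient. Reactive power constraints are not treated here; with them, feasibility is NP-hard even on trees \cite{LGV}.

\appendix[Proof of Lemma~\ref{lem:repair}]

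We first fix working limits $\hat u$. In case (i), let $\hat u_{ik}=\max_{\y\in\mc Y}y_{ik}$ on critical lines, $\hat u_{ik}=u_{ik}$ on the other lines of $\mc C$, and $\hat u_{ik}=\infty$ elsewhere. In case (ii), let $\hat u$ be the given consistent limits. Call a state \emph{admissible} if it satisfies the limits $\hat u$. The state $\x$ and all states of $\mc Y$ are admissible, and every admissible state satisfies the original limits on $\mc C$.

For a block $B$ and a bus $i\in B$, let $P_i^B$ be the total flow from $i$ into the lines of $B$. It depends only on differences within $B$, and $P_i=\sum_{B\ni i}P_i^B$.

\emph{Step 1: dividing the lower bounds among the blocks.} Fix a component $\mc K$ of $\mc L$. Root the tree of blocks at the critical block of $\mc K$, or at any block meeting $\mc K$ if there is none. Among the blocks containing a bus $i$, the one nearest the root is the \emph{parent} of $i$, and the others are its \emph{children}. Each non-root block $B$ is a child of exactly one bus $r_B$, and it is the parent of its other buses. In case (ii), every non-root block meeting $\mc K$ is a bridge.

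For $i\in\mc K$ and a child $B$ of $i$, define
\[
a_i^B=\max_{\y\in\mc Y}P_i^B(\y)\ \text{ in case (i)},\qquad a_i^B=f_{il}(\hat u_{il})\ \text{ in case (ii), where }B=(i,l).
\]
In both cases $a_i^B\geq P_i^B(\y)$ for all $\y\in\mc Y$. Define $a_i^B$ for the parent of $i$ by requiring
\begin{equation}\label{eq:split}
\sum_{B\ni i}a_i^B=\ul P_i.
\end{equation}
Since $P_i(\y)\geq\ul P_i$, it follows that
\begin{equation}\label{eq:parent}
P_i^B(\y)\geq a_i^B\qquad\text{for all }\y\in\mc Y,\text{ if $B$ is the parent of }i.
\end{equation}
We carry out this construction separately for each component $\mc K$.

\emph{Step 2: a ceiling on each block.} We claim that each block $B$ carries a vector $\bd h^B$, indexed by its buses, such that
\begin{equation}\label{eq:ceiling}
P_i^B(\bd h^B)\geq a_i^B\qquad\text{for all }i\in\mc L\cap B.
\end{equation}
This vector need not satisfy any limits. We first construct a vector $\bd h$ that works for one component $\mc K$ meeting $B$. If $B$ is the root, any $\y\in\mc Y$ works by \eqref{eq:parent}. Otherwise, write $r=r_B$.

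In case (i), put $h_i=\min_{\y\in\mc Y}(y_i-y_r)$ for $i\in B$. Then $h_{rk}\geq y_{rk}$ for all $k\in B$ and $\y\in\mc Y$, which gives the inequality at $r$. For any other $i\in\mc K\cap B$, choose $\y$ attaining the minimum at $i$. Then $h_{ik}\geq y_{ik}$ for all $k\in B$, so $P_i^B(\bd h)\geq P_i^B(\y)\geq a_i^B$ by \eqref{eq:parent}.

In case (ii), $B$ is a bridge $(r,l)$, and we take $h_{rl}=\hat u_{rl}$. The inequality at $r$ is an equality. If $l\in\mc K$, the inequality at $l$ is \eqref{eq:consistent} for the bus $l$ and its neighbor $r$.

To combine these vectors, give each bus of $\mc L\cap B$ the value constructed for its own component. Give each other bus of $B$ the smallest of its constructed values. A neighbor of $i\in\mc K$ is either in $\mc K$ or outside $\mc L$, so $P_i^B$ does not decrease. This proves \eqref{eq:ceiling}. If $B$ does not meet $\mc L$, any vector will do.

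\emph{Step 3: a blocked bus is not deficient.} We claim that, for every admissible $\w$, every $i\in\mc L$ and every line $(i,k)$ of a block $B$,
\begin{equation}\label{eq:blocked}
w_{ik}=\hat u_{ik}\ \Longrightarrow\ P_i^B(\w)\geq a_i^B.
\end{equation}
If $B$ is a bridge, then $P_i^B(\w)=f_{ik}(\hat u_{ik})\geq P_i^B(\y)$ for all $\y\in\mc Y$. The claim follows from the definition of $a_i^B$ if $B$ is a child of $i$, and from \eqref{eq:parent} if it is the parent.

Now let $B$ be a loop block. The limit $\hat u_{ik}$ is finite, so the line $(i,k)$ is critical or belongs to $\mc C$. Either way, $B$ is the critical block of the component containing $i$. Hence $B$ is the parent of $i$. Because the pair is serial, $i$ has exactly one other line $(i,l)$ in $B$. Admissibility gives
\[
P_i^B(\w)\geq f_{ik}(\hat u_{ik})+f_{il}(-\hat u_{li}).
\]
In case (ii), the right side is at least $a_i^B$, by \eqref{eq:consistent} for the bus $i$ and its neighbor $l$. In case (i), the line $(i,l)$ is critical, so some $\y\in\mc Y$ has $y_{li}=\hat u_{li}$. Since $y_{ik}\leq\hat u_{ik}$, the right side is at least $P_i^B(\y)$, and \eqref{eq:parent} proves the claim.

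\emph{Step 4: the repair.} Add a constant to each $\bd h^B$ so that $h_i^B\geq x_i$ on $B$. Because the blocks form a tree pattern, any family of vectors $\w^B$, one on each block, determines a unique state $\w$ with $w_{ik}=w^B_{ik}$ on the lines of each $B$. Consider the families such that
\[
x_i\leq w_i^B\leq h_i^B\ \text{ for all $B$ and $i\in B$},\qquad\w\text{ is admissible},\qquad\PP(\w)\leq\p.
\]
They form a compact set, which contains the family of restrictions of $\x$. Choose a family maximizing $\sum_B\sum_{i\in B}w_i^B$.

Suppose that $P_i(\w)<\ul P_i$ for some $i\in\mc L$. By \eqref{eq:split}, $P_i^B(\w)<a_i^B$ for some block $B\ni i$. By \eqref{eq:blocked}, $w_{ik}<\hat u_{ik}$ on every line $(i,k)$ of $B$. Also $w_i^B<h_i^B$: equality would give $w_{ik}^B\geq h_{ik}^B$ for all $k\in B$, and hence $P_i^B(\w)\geq a_i^B$ by \eqref{eq:ceiling}.

We may therefore increase $w_i^B$ slightly, staying admissible and below the ceiling. The injection at $i$ remains below $\ul P_i\leq p_i$, and no other injection increases. This contradicts maximality. Thus $\w$ satisfies all lower bounds on $\mc L$, and the lemma is proved.\done

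\end{document}
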